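\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPTIP}{\mathrm{OPT}_{\mathrm{IP}}}
\newcommand{\OPTLP}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\BSV}{\textsf{BarterSV}}
\newcommand{\Round}{\textsc{PrefixRound}}
\newcommand{\Tighten}{\textsc{Tighten}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{Barter Exchange Below the One-Item Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a barter exchange each agent expects to get back as much value as they hand over. When all agents agree on the item values, Luque, Duppala, Dickerson and Srinivasan compute a random allocation that has optimal expected utility, is balanced in expectation, and costs agent $i$ less than $v_i^*$, the largest value on that agent's lists. They asked whether the agreement is needed and whether the bound $v_i^*$ can be beaten. We answer both questions. For arbitrary individual valuations we obtain optimal expected utility and balance in expectation with imbalance at most $(1-1/(4M^2))\,v_i^*$, where $M$ is the total length of the lists. On the other hand, for every constant $\varepsilon>0$ it is NP-hard to find \emph{any} non-empty allocation with losses at most $(1-\varepsilon)v_i^*$, even if values are shared and a non-empty balanced allocation exists. Under the Projection Games Conjecture this persists for $\varepsilon=M^{-\Omega(1)}$, so an inverse-polynomial saving is the most one can get. For values in $\{1,\dots,K\}$ the threshold is exact and unconditional: at optimal utility, loss $K-1$ is achievable and loss $K-2$ is NP-hard, for every $K\ge2$.
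\end{abstract}

\section{Introduction}

Large online communities trade games, books and virtual goods without using money. A clearing house that sees everybody's offers and requests can arrange trades among many members at once. Members will only take part, however, if what they get back is about as valuable as what they give up. Items are indivisible and exact balance is NP-hard to achieve, so the designer needs to know how much imbalance an efficient clearing house must ask its members to tolerate.

Luque, Duppala, Dickerson and Srinivasan~\cite{LDDS} posed this problem, under the name \BSV, for markets in which every item has one value accepted by all. Their main theorem gives a lottery with optimal expected utility under which each agent breaks even on average and always loses less than the value of one item. They left two questions about this guarantee. The first is whether it extends to agents who value items differently. The second is whether some approach can beat the one-item bound, or whether doing so is NP-hard.

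We show that the bound can be beaten by an inverse-polynomial fraction of an item, for arbitrary valuations, and that it cannot be beaten by any constant fraction, even for shared ones. The algorithm moves the fractional solution away from the places where rounding is most expensive. The lower bound uses chains of agents who each swap $h$ items for $h-1$ slightly more valuable ones.

\subsection{Problem formulation}

There are $n$ agents. Agent $i$ owns one copy of each item in a have-list $H_i$, and would accept one copy of each item in a wishlist $W_i$. As in~\cite{LDDS}, we form the vertex sets $L_i=\{\ell_{ij}:j\in H_i\}$ and $R_i=\{r_{ij}:j\in W_i\}$, with unions $L$ and $R$, and the set $E$ of all edges $(\ell_{ij},r_{i'j})$. Such an edge stands for agent $i$ giving item $j$ to agent $i'$, and it has a rational utility $w_e$. An \emph{allocation} is a matching in $(L,R,E)$, identified with its incidence vector.

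Each vertex $a\in L_i\cup R_i$ has a rational value $v_a>0$, which is what the item is worth \emph{to agent $i$}. Valuations are \emph{shared} if $v_a$ depends only on the item; this special case is \BSV. We assume that every agent has a non-empty list, and put
\[
M=|L|+|R|,\qquad v_i^*=\max_{a\in L_i\cup R_i}v_a .
\]

\subsection{LP formulation}

Let $N(a)$ be the set of edges at $a$. For $x\in\mathbb R^E$ write $x(a)=\sum_{e\in N(a)}x_e$ and $w(x)=\sum_e w_ex_e$. Call $x$ a \emph{fractional matching} if $x\ge0$ and $x(a)\le1$ for all $a$. The \emph{net value loss} of agent $i$ is
\[
D_i(x)=\sum_{a\in L_i}v_a\,x(a)-\sum_{a\in R_i}v_a\,x(a),
\]
and $x$ is \emph{balanced} if $D_i(x)=0$ for all $i$. The problem asks for a balanced allocation of maximum utility; we denote this maximum by $\OPTIP$. The maximum over balanced fractional matchings is $\OPTLP\ge\OPTIP$. The variant that asks only for $D_i\le 0$ is treated in Section~\ref{sec:fair}.

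\section{Preliminaries: dependent rounding and gap problems}\label{sec:prelim}

Following Gandhi, Khuller, Parthasarathy and Srinivasan~\cite{GKPS}, we want a random rounding $X$ of $x$ to have these properties.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item $\E[X_e]=x_e$ for every edge $e$.
\item $X(a)\in\{\lfloor x(a)\rfloor,\lceil x(a)\rceil\}$ for every vertex $a$.
\item $\Pr(X_e=c\text{ for all }e\in S)\le\prod_{e\in S}\Pr(X_e=c)$ for every vertex $a$, every $S\subseteq N(a)$ and $c\in\{0,1\}$.
\end{enumerate}

A \emph{Label Cover} instance $\Phi$ consists of a bipartite multigraph $(U,Z,\mathcal C)$, an alphabet $\Sigma$, and a possibly partial map $\pi_c:\Sigma\to\Sigma$ for each constraint $c\in\mathcal C$. Labels $\lambda_u,\mu_z\in\Sigma$ satisfy $c=(u,z)$ if $\pi_c(\lambda_u)=\mu_z$. The largest fraction of constraints satisfied by one labeling is $\val(\Phi)$. The size $s$ of $\Phi$ bounds $|U|,|Z|,|\mathcal C|$ and $|\Sigma|$. Our lower bounds use the following published results.
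\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item For every constant $c>0$ it is NP-hard to distinguish $\val(\Phi)=1$ from $\val(\Phi)\le(\log s)^{-c}$~\cite{DS}.
\item There is $\beta>0$ such that, for every $k$, a 3SAT formula of size $n_0$ can be mapped in time $n_0^{O(k)}$ to an instance with value $1$ if the formula is satisfiable and at most $2^{-\beta k}$ otherwise~\cite{ALMSS,Raz}.
\item For every constant $C\ge1$ it is NP-hard, given a Set Cover instance and an integer $k\ge1$, to distinguish whether $k$ sets suffice or more than $Ck$ are needed~\cite{BGLR,DS}.
\end{enumerate}
One statement, marked as conditional, uses the Projection Games Conjecture~\cite{Mos}. We need only its consequence that, for some $\delta\in(0,1]$, it is NP-hard to distinguish $\val(\Phi)=1$ from $\val(\Phi)\le s^{-\delta}$.

\section{Related work}

The closest work is~\cite{LDDS}. For shared valuations it achieves expected utility $\OPTLP$ with $\E[D_i]=0$ and $D_i<v_i^*$. It also proves, from \textsc{Partition}, that finding a non-empty exactly balanced allocation is NP-hard, and shows by example that no algorithm with expected utility $\OPTLP$ can improve on $v_i^*$. Other models of centralized barter bound the length of trading cycles~\cite{ABS,ES}, or use minimum-cost circulations to keep the trade of a commercial exchange near balance~\cite{HCRD}.

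An error of one item is the classical price of LP rounding in scheduling~\cite{LST,ST} and in max-min allocation~\cite{BD}. The idea of sorting an agent's items by value and preserving every prefix count is due to Shmoys and Tardos~\cite{ST} and, for lotteries, to Budish, Che, Kojima and Milgrom~\cite{BCKM}. Knuth~\cite{Knuth} rounds partial sums by network flow. Applied separately to the two lists of an agent, this idea bounds the imbalance by the sum of two item values. Our Theorem~\ref{thm:round} is a short adaptation that merges the lists with signs and rounds by the random cycle step of~\cite{GKPS}; we claim little novelty for it. For makespan without an edge objective, Shchepin and Vakhania~\cite{SV} save a $1/m$ fraction of a job on $m$ machines. Their saving is measured against the LP, which the example of~\cite{LDDS} rules out here. We instead strengthen the LP by simple Chv\'atal--Gomory cuts~\cite{Chv}.

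On the negative side, the reduction of~\cite{LST} gives an additive gap of half the largest job. On identical machines any constant fraction of the largest job is achievable~\cite{BRVW}. We know of no earlier hardness result in which the additive gap approaches a whole item. Decoding a Label Cover solution from short lists of labels, as we do in Section~\ref{sec:lc}, is standard.

\section{Outline of our contributions and the paper}

Our main algorithmic result removes the hypothesis of shared values from the main theorem of~\cite{LDDS} and lowers its bound.

\begin{theorem}\label{thm:main}
For arbitrary valuations, a randomized algorithm running in expected polynomial time returns an allocation $X$ such that $\E[w(X)]\ge\OPTIP$ and, for every agent $i$,
\[
\E[D_i(X)]=0\qquad\text{and}\qquad |D_i(X)|\le\Bigl(1-\frac1{4M^2}\Bigr)v_i^*\quad\text{with probability }1.
\]
If the requirement $\E[D_i(X)]=0$ is dropped, $w(X)\ge\OPTIP$ can be guaranteed with probability $1$.
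\end{theorem}

The benchmark in Theorem~\ref{thm:main} is the true optimum $\OPTIP$, as the example of~\cite{LDDS} shows it must be. For the benchmark $\OPTLP$ we have the following.

\begin{theorem}\label{thm:round}
For arbitrary valuations, any fractional matching $x$ can be rounded, with $O(M(M+|E|))$ arithmetic operations after sorting, to a random allocation $X$ that satisfies (P1)--(P3) and $|D_i(X)-D_i(x)|<v_i^*$ for all $i$. In particular, if all values lie in $\{1,\dots,K\}$, one can achieve $\E[w(X)]=\OPTLP$, $\E[D_i(X)]=0$ and $|D_i(X)|\le K-1$.
\end{theorem}

The next two theorems show that little more is possible, even with shared values and even if only losses, and not gains, are restricted.

\begin{theorem}\label{thm:hard}
Consider the problem of distinguishing the following \BSV{} instances.
\begin{description}[nosep]
\item[Yes:] some non-empty allocation is balanced.
\item[No:] only the empty allocation has $D_i\le(1-\varepsilon)v_i^*$ for all $i$.
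\end{description}
\begin{enumerate}[label=(\alph*)]
\item It is NP-hard for every constant $\varepsilon>0$, and even for $\varepsilon=(\log M)^{-c}$ with any constant $c>0$.
\item For $\varepsilon=2^{-(\log M)^{1-\gamma}}$ with any constant $\gamma\in(0,1)$, it has no polynomial-time algorithm unless NP has quasi-polynomial-time algorithms.
\item Under the Projection Games Conjecture, it is NP-hard for $\varepsilon=M^{-c}$ with some constant $c>0$.
\end{enumerate}
\end{theorem}

With unit utilities, part (a) rules out a loss bound of $(1-\varepsilon)v_i^*$ even for randomized algorithms that collect only a $1/\mathrm{poly}(M)$ fraction of $\OPTIP$ in expectation, unless $\mathrm{NP}=\mathrm{RP}$.

\begin{theorem}\label{thm:K}
Fix an integer $K\ge2$. For \BSV{} instances with values in $\{1,K-1,K\}$ in which each item has a single owner, it is NP-hard to distinguish the following cases.
\begin{description}[nosep]
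\item[Yes:] some balanced allocation trades every item.
\item[No:] every allocation that trades every item has $D_i\ge K-1$ for some $i$.
\end{description}
\end{theorem}

Suppose utility is the number of items traded, or their total value. On a Yes instance, an algorithm with optimal expected utility must trade every item with probability $1$. Hence the bound $K-1$ of Theorem~\ref{thm:round} cannot be lowered by even one unit, for any $K\ge2$, unless $\mathrm{NP}=\mathrm{RP}$. Taking $K>1/\varepsilon$, this also excludes the weaker guarantee $D_i\le(1-\varepsilon)\max_a v_a$ at optimal utility.

\paragraph{Outline of the paper.}
Section~\ref{sec:alg} proves Theorems~\ref{thm:main} and~\ref{thm:round}. Sections~\ref{sec:caps} and~\ref{sec:fair} add item copies and side constraints. Section~\ref{sec:hard} proves Theorems~\ref{thm:hard} and~\ref{thm:K} and draws a consequence for scheduling.

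\section{A rounding algorithm for arbitrary valuations}\label{sec:alg}

\paragraph{Notation.}
Fix an agent $i$ and list $L_i\cup R_i$ as $a_1,\dots,a_{m_i}$ in non-increasing order of value. Let $\sigma(a)=1$ for $a\in L$ and $\sigma(a)=-1$ for $a\in R$. The \emph{prefix counts} of the agent are
\[
F_{ik}(x)=\sum_{h=1}^{k}\sigma(a_h)\,x(a_h),\qquad k=1,\dots,m_i .
\]
There are $M$ prefix counts in all. They are linear in $x$ and take integer values on allocations. Put $\Delta_{ik}=v_{a_k}-v_{a_{k+1}}$, where $v_{a_{m_i+1}}=0$. Summation by parts gives
\begin{equation}\label{eq:abel}
D_i(x)=\sum_k\Delta_{ik}F_{ik}(x),\qquad \Delta_{ik}\ge0,\qquad \sum_k\Delta_{ik}=v_i^* .
\end{equation}

\begin{definition}
For $0<\theta\le1/2$, a point $x$ is \emph{$\theta$-separated} if each prefix count of $x$ is either an integer or at distance at least $\theta$ from every integer.
\end{definition}

\paragraph{Algorithm and analysis outline.}
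Section~\ref{sec:net} rounds all prefix counts to adjacent integers at once. By~\eqref{eq:abel}, this costs at most $(1-\theta)v_i^*$ at a $\theta$-separated point. An LP optimum need not be well separated. Section~\ref{sec:tighten} therefore cuts the feasible region, without losing any allocation, until each prefix count is either fixed or has a long range. Section~\ref{sec:sep} finds a separated point in what remains.

\subsection{Rounding the prefix counts}\label{sec:net}

We build a directed network. Its nodes are the vertices $a\in L\cup R$, a copy $\hat a$ of each of them, and a root $\rho$. A vector $x\in\mathbb R^E$ places a flow, possibly negative, on three kinds of arcs.
\begin{itemize}
\item Each edge $e=(a,b)$, with $a\in L$ and $b\in R$, gives a \emph{trade arc} $a\to b$ with flow $x_e$.
\item Each vertex $a$ gives a \emph{degree arc} with flow $x(a)$. It is $\hat a\to a$ if $a\in L$, and $a\to\hat a$ if $a\in R$.
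\item Each agent $i$ and each $k\le m_i$ give a \emph{prefix arc} $\hat a_{k+1}\to\hat a_k$ with flow $F_{ik}(x)$, where $\hat a_{m_i+1}$ means $\rho$.
\end{itemize}
Flow is conserved at $a$ by the definition of $x(a)$. It is conserved at $\hat a_k$ because $F_{ik}=F_{i,k-1}+\sigma(a_k)x(a_k)$, with $F_{i0}=0$. It is then conserved at the one remaining node $\rho$. Conversely, these conservation equations show that every circulation arises in this way from its values on the trade arcs.

\paragraph{\Round$(x)$.}
Let $y$ be the circulation of $x$. While some arc has non-integral flow, do the following.
\begin{enumerate}[nosep]
\item Find a simple cycle of such arcs, ignoring their directions, and choose a direction of travel around it.
\item Let $\alpha$ be the largest amount that can be pushed in this direction while each arc stays between the floor and the ceiling of its current flow. Define $\beta$ likewise for the opposite direction.
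\item Push $\alpha$ forwards with probability $\beta/(\alpha+\beta)$, and otherwise push $\beta$ backwards.
\end{enumerate}
Return the flows $X$ on the trade arcs.

\begin{lemma}\label{lem:round}
If $x$ is a $\theta$-separated fractional matching, then \Round$(x)$ returns an allocation $X$ that satisfies (P1)--(P3) and
\[
|D_i(X)-D_i(x)|\le(1-\theta)v_i^*\qquad\text{for all }i.
\]
It uses $O(M(M+|E|))$ arithmetic operations. A deterministic variant achieves the same bound on $D_i$ together with $w(X)\ge w(x)$.
\end{lemma}

\begin{proof}
By conservation, no node meets exactly one non-integral arc. A walk along such arcs therefore closes a cycle within $O(M)$ steps. Each push makes another arc integral, and integral arcs never change, so there are at most $|E|+2M$ pushes. All flows remain integer multiples of $1/d$, where $d$ is a common denominator of $x$, so the numbers stay short.

Every arc ends at the floor or the ceiling of its initial flow. For trade and degree arcs, this says that $X$ is an allocation satisfying (P2). For prefix arcs, it says that $F_{ik}(X)=F_{ik}(x)$ if $F_{ik}(x)$ is an integer, and that $|F_{ik}(X)-F_{ik}(x)|\le1-\theta$ otherwise. The bound on $D_i$ follows from~\eqref{eq:abel}.

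The signed amount $\xi$ pushed in a step has conditional mean zero, which gives (P1). For (P3), fix $S\subseteq N(a)$. A simple cycle contains at most two arcs of $S$. If it contains two, say $e$ and $e'$, then both leave $a$ or both enter $a$, so they change by opposite amounts. Conditionally on the past,
\[
\E[(y_e\pm\xi)(y_{e'}\mp\xi)]=y_ey_{e'}-\E[\xi^2]\le y_ey_{e'} .
\]
If the cycle contains at most one arc of $S$, the expectation of $\prod_{e\in S}y_e$ does not change. So this product is a supermartingale, and the same argument applies to $\prod_{e\in S}(1-y_e)$. Comparing initial and final values gives (P3).

The deterministic variant always pushes in a direction that does not decrease the linear function $w$.
\end{proof}

\subsection{Fixing the prefix counts that have short ranges}\label{sec:tighten}

In this and the next subsection, $f_1,\dots,f_M$ denote the prefix counts. A polytope is always given by an explicit list of rational linear constraints.

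\begin{definition}
A non-empty polytope $Q$ is \emph{wide} if, for each $k$, the interval $f_k(Q)$ is either a single integer or has length at least $1$.
\end{definition}

\paragraph{\Tighten$(Q)$.}
If $Q$ is empty, fail. Otherwise repeat the following. Compute all the intervals $f_k(Q)$ by linear programming, and return $Q$ if it is wide. If it is not, take an index $k$ that violates the definition. The interval $f_k(Q)$ has length less than $1$, so it contains at most one integer. If it contains none, fail. If it contains the integer $z$, add the constraint $f_k(x)=z$ to $Q$.

\begin{lemma}\label{lem:tighten}
\Tighten{} runs in polynomial time. If it fails, its input has no integral point. Otherwise it returns a wide polytope contained in its input.
\end{lemma}

\begin{proof}
Each $f_k$ is an integer at integral points. So an added constraint removes no integral point, and a failure shows that there is none. An added constraint keeps $Q$ non-empty, and each index is used at most once.
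\end{proof}

\begin{lemma}\label{lem:search}
Let $P$ be a polytope of fractional matchings that contains an allocation, and let $\mathrm{OPT}(P)$ be the largest utility of an allocation in $P$. In polynomial time one can find a wide polytope $Q\subseteq P$ all of whose points satisfy $w(x)\ge\mathrm{OPT}(P)$.
\end{lemma}

\begin{proof}
Scale the utilities to integers and let $\omega=\sum_e|w_e|$. Call an integer $\tau$ \emph{good} if \Tighten{} does not fail on $P\cap\{x:w(x)\ge\tau\}$. Then $-\omega$ is good by Lemma~\ref{lem:tighten}, and $\omega+1$ is not. Bisect, keeping a good lower end and an upper end that is not good; this needs no monotonicity. We obtain a good $\tau$ such that $\tau+1$ is not good. By Lemma~\ref{lem:tighten}, no allocation in $P$ has utility $\tau+1$ or more, so $\mathrm{OPT}(P)\le\tau$. Take for $Q$ the output of \Tighten{} at $\tau$.
\end{proof}

\subsection{Finding a separated point}\label{sec:sep}

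\begin{lemma}\label{lem:sep}
Every wide polytope $Q$ contains a $1/(4M^2)$-separated point, and one can be found in expected polynomial time.
\end{lemma}

\begin{proof}
Let $J$ be the set of indices $k$ for which $f_k$ is not constant on $Q$, and let $m=|J|\le M$. The other prefix counts are integers throughout $Q$, so any point will do if $m=0$.

For each $k\in J$, compute points $x^{k,0},x^{k,1}\in Q$ with $f_k(x^{k,1})-f_k(x^{k,0})=1$. They exist because $Q$ is wide and convex. Draw the numbers $t_k$, $k\in J$, independently and uniformly from $\{0,1,\dots,2m-1\}$, and set
\[
x=\frac1m\sum_{k\in J}\Bigl(x^{k,0}+\frac{t_k}{2m}\bigl(x^{k,1}-x^{k,0}\bigr)\Bigr)\in Q .
\]

Fix $k\in J$ and condition on all the other draws. With $\eta=1/(2m^2)$, we have $f_k(x)=c+\eta t_k$ for a constant $c$. Two different choices of $t_k$ give values whose difference lies in $[\eta,(2m-1)\eta]\subseteq[\eta,1-\eta]$. They cannot both be at distance less than $\eta/2$ from $\Z$, since their difference would then be at distance less than $\eta$ from $\Z$. Hence $f_k(x)$ is at distance less than $\eta/2$ from $\Z$ with probability at most $1/(2m)$.

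By the union bound, $x$ is $\eta/2$-separated with probability at least $1/2$, and $\eta/2\ge1/(4M^2)$. Separation is easy to test, so we draw again until it holds.
\end{proof}

\subsection{Algorithm analysis}\label{sec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the polytope of balanced fractional matchings. It contains the empty allocation, and $\mathrm{OPT}(P)=\OPTIP$. Lemmas~\ref{lem:search} and~\ref{lem:sep} give a $1/(4M^2)$-separated point $x\in P$ with $w(x)\ge\OPTIP$. Return $X=\Round(x)$.

Since $D_i(x)=0$, Lemma~\ref{lem:round} gives the bound on $|D_i(X)|$. Since $\E[X\mid x]=x$, we have $\E[D_i(X)]=0$ and $\E[w(X)]\ge\OPTIP$. For the last sentence of the theorem, use the deterministic variant of \Round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Every $x$ is $\theta$-separated for some $\theta>0$, so Lemma~\ref{lem:round} gives the first statement. For the second, round an LP optimum. Then $D_i(X)$ is an integer of absolute value less than $K$.
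\end{proof}

\section{Extension to multiple copies of each item}\label{sec:caps}

Suppose agents may own or want several copies of an item. Replace $x(a)\le1$ by $x(a)\le u_a$, with integer capacities $u_a$ written in binary, and let allocations be the integral points. Theorems~\ref{thm:main} and~\ref{thm:round} hold with the same $M$, which does not count copies.

Indeed, Lemma~\ref{lem:round} uses only floors and ceilings, and its number of pushes does not depend on the capacities. Property (P3) now holds for the bits $X_e-\lfloor x_e\rfloor$, by the same proof. Lemmas~\ref{lem:tighten} and~\ref{lem:sep} do not involve the capacities. In Lemma~\ref{lem:search} we take $\omega=\max_a u_a\cdot\sum_e|w_e|$, which has polynomial length.

\section{Fairness and one-sided constraints}\label{sec:fair}

The proof of Theorem~\ref{thm:main} works for any polytope $P$ of fractional matchings that contains an allocation. It produces $x\in P$ with $w(x)\ge\mathrm{OPT}(P)$, and a rounding $X$ with
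\[
\E[X\mid x]=x,\qquad |D_i(X)-D_i(x)|\le\Bigl(1-\frac{1}{4M^2}\Bigr)v_i^* .
\]
So every linear constraint of $P$ holds in expectation. This covers the lower bounds on the value received by a group that are proposed in~\cite{LDDS}. If $P$ is non-empty but contains no allocation, Theorem~\ref{thm:round} still applies.

With individual valuations a trade can benefit everyone, and it is natural to ask only for $D_i\le0$. Using these constraints in $P$, we match in expectation the best allocation in which nobody loses, with $\E[D_i(X)]\le0$ and $D_i(X)\le(1-1/(4M^2))v_i^*$. For shared valuations $\sum_iD_i=0$, so the two versions coincide and the lower bounds below apply to both.

\section{Hardness of beating the one-item bound}\label{sec:hard}

All valuations in this section are shared.

\subsection{Funnels}

Fix an integer $q\ge2$, and call an allocation \emph{$q$-safe} if $D_i\le(1-1/q)v_i^*$ for all $i$.

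\begin{definition}
Let $A$ be a set of $d>q$ items of value $t/d$ each, and let $B$ be a set of $q$ items of value $t/q$ each. Put $A_d=A$ and $A_q=B$. For $q<h<d$, let $A_h$ consist of $h$ new items of value $t/h$ each, which appear nowhere else in the instance. A \emph{funnel from $A$ to $B$} is a sequence of agents $g_d,g_{d-1},\dots,g_{q+1}$, where $g_h$ has have-list $A_h$ and wishlist $A_{h-1}$.
\end{definition}

A funnel agent who gives their whole have-list and receives their whole wishlist breaks even. So a funnel can supply all $d$ items of $A$ in return for the $q$ items of $B$. The point of the next lemma is that supplying a single item of $A$ already uses up a $1/q$ fraction of $B$, however large $d$ is.

\begin{lemma}\label{lem:funnel}
In a $q$-safe allocation, every funnel agent who gives an item also receives one. If the first agent of a funnel gives an item, then its last agent receives an item of $B$.
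\end{lemma}

\begin{proof}
Agent $g_h$ has $v^*=t/(h-1)$. Giving without receiving would cost at least
\[
t/h=(1-1/h)v^*>(1-1/q)v^* .
\]
If $h>q+1$, the item received by $g_h$ can only come from $g_{h-1}$, and we repeat the argument.
\end{proof}

\subsection{Finding any non-empty allocation}\label{sec:lc}

\begin{lemma}\label{lem:lc}
From a Label Cover instance $\Phi$ of size $s$ and an integer $q\ge2$, one can construct in time $\mathrm{poly}(s,q)$ a \BSV{} instance with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\val(\Phi)=1$, there is a non-empty balanced allocation.
\item If there is a non-empty $q$-safe allocation, then $\val(\Phi)\ge q^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete isolated vertices. Then replace each $u\in U$, together with its constraints, by $q+1$ copies; this does not change $\val(\Phi)$. Let $m=|\mathcal C|$, and write $d_u,d_z$ for the degrees. Now
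\[
m>q,\qquad d_z>q\quad(z\in Z),\qquad 1\le d_u\le m/q\quad(u\in U).
\]

\emph{Items.} Apart from the new items inside funnels, we use:
\begin{itemize}[nosep]
\item an item $j_u$ of value $d_u$ for each $u\in U$;
\item an item $j_{c,\mu}$ of value $1$ for each $c\in\mathcal C$ and $\mu\in\Sigma$;
\item for each $z\in Z$, a set $B_z$ of $q$ items of value $d_z/q$, and a set $I_z$ of $d_z$ items of value $1$;
\item a set $B_0$ of $q$ items of value $m/q$.
\end{itemize}
Let $A_{z,\mu}$ be the set of the $d_z$ items $j_{c,\mu}$ with $c$ incident to $z$.

\emph{Agents.} We list them in the following order, with each funnel running from its first agent to its last.
\begin{enumerate}[nosep]
\item The \emph{root} owns $B_0$ and wants all the items $j_u$.
\item For $u\in U$ and $\lambda\in\Sigma$, the \emph{label agent} $(u,\lambda)$ owns a copy of $j_u$. It wants $j_{c,\pi_c(\lambda)}$ for each constraint $c$ at $u$ for which $\pi_c(\lambda)$ is defined.
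\item For $z\in Z$ and $\mu\in\Sigma$, there is a funnel $(z,\mu)$ from $A_{z,\mu}$ to $B_z$.
\item For $z\in Z$, the \emph{collector} of $z$ owns $B_z$ and wants $I_z$.
\item A \emph{final funnel} leads from the $m$ items of $\bigcup_zI_z$ to $B_0$.
\end{enumerate}
A funnel that starts from $d$ items has lists of total length at most $d^2$, so $M=O(|\Sigma|m^2)$. All values are ratios of integers between $1$ and $m$.

\emph{Proof of (i).} Take labels $\lambda_u,\mu_z$ that satisfy every constraint. Activate the root, the label agents $(u,\lambda_u)$, the funnels $(z,\mu_z)$, the collectors and the final funnel. For each $c=(u,z)$ we have $\pi_c(\lambda_u)=\mu_z$. Hence every item that appears on an active agent's lists is owned by exactly one active agent and wanted by exactly one. Make all these transfers. The root gives and receives value $m$, a label agent $d_u$, and a collector $d_z$. Funnel agents break even as well.

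\emph{Proof of (ii).} Fix a non-empty $q$-safe allocation. The root, the label agents and the collectors have $v^*$ equal to $m/q$, $d_u$ and $d_z/q$ respectively, and they own only items of value exactly $v^*$. Therefore
\begin{equation}\label{eq:recv}
\text{any of these agents who gives an item receives value at least }v^*/q .
\end{equation}
Together with Lemma~\ref{lem:funnel}, this shows that every agent who gives also receives. An agent can receive only from agents later in the order, except for the very last agent, who can receive only from the root. Starting at any giver and repeatedly passing to a supplier, we conclude that the root gives an item.

By~\eqref{eq:recv}, the root receives the items $j_u$ for $u$ in a set $U'$ with $\sum_{u\in U'}d_u\ge m/q^2$. For $u\in U'$, let $(u,\lambda_u)$ be the agent who supplies $j_u$. By~\eqref{eq:recv} again, this agent receives at least $d_u/q$ items. So there is a set $\mathcal C'$ of at least $m/q^3$ constraints $c=(u,z)$ such that $u\in U'$ and $(u,\lambda_u)$ receives $j_{c,\pi_c(\lambda_u)}$.

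Let $\Lambda_z$ be the set of labels $\mu$ for which the last agent of funnel $(z,\mu)$ receives an item. These items all come from the collector of $z$, who has only $q$ to give. Thus $|\Lambda_z|\le q$. For $c=(u,z)\in\mathcal C'$, the item $j_{c,\pi_c(\lambda_u)}$ is owned only by the first agent of funnel $(z,\pi_c(\lambda_u))$. Lemma~\ref{lem:funnel} then gives $\pi_c(\lambda_u)\in\Lambda_z$.

Label each $u\in U'$ by $\lambda_u$, and each $z$ with $\Lambda_z\neq\emptyset$ by a uniformly random element of $\Lambda_z$. Label the other vertices arbitrarily. Each constraint of $\mathcal C'$ is satisfied with probability at least $1/q$, so $\val(\Phi)\ge q^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:lc}, it suffices in each case to choose $q\ge1/\varepsilon$ such that the Label Cover soundness is less than $q^{-4}$. We may assume that the input is large.

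(a) Use (H1) with exponent $4c+5$, and take $q=\lceil(\log s)^{c+1}\rceil$. Then $M=s^{O(1)}$, so $q\ge(\log M)^c$. Also $q$ exceeds any given constant.

(b) Use (H2) with $k=\lceil(\log n_0)^{1/\gamma}\rceil$, and take $q=\lfloor2^{\beta k/5}\rfloor$. The reduction takes quasi-polynomial time, and $\log M=O(k\log n_0)=O(k^{1+\gamma})$. Hence $(\log M)^{1-\gamma}=O(k^{1-\gamma^2})$ is less than $\log_2 q$.

(c) Take $q=\lfloor s^{\delta/5}\rfloor$. Then $M=s^{O(1)}$, so $q\ge M^c$ for a small enough constant $c>0$.
\end{proof}

\subsection{Integer values: the bound $K-1$ is exact}

Fix $K\ge2$. We first describe the reduction on a directed multigraph in which arcs have values and each node $p$ has an integer demand $b(p)$. For a set $Y$ of arcs, let $\ex_Y(p)$ be the value of the arcs of $Y$ leaving $p$ minus the value of those entering $p$. Call $Y$ \emph{exact} if $\ex_Y(p)=b(p)$ for all $p$. Call it \emph{tolerable} if $\ex_Y(p)\ge b(p)-(K-2)$ for all $p$.

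Take a Set Cover instance with $t\ge1$ elements, a non-empty family $\mathcal S$ of sets and an integer $k\ge1$, and put $k'=(K-1)k$. The graph has a node for each element, a \emph{gate} $g$ and a \emph{reservoir} $o$. For each $S\in\mathcal S$ it also has \emph{stages} $p_{S,h}$ and \emph{links} $l_{S,h,r}$, for $1\le h,r\le t$. We write $p_{S,t+1}=g$. The arcs are as follows.
\begin{center}
\begin{tabular}{lll}
arc & value & multiplicity\\ \hline
$u\to p_{S,1}$, for each element $u\in S$ & $K-1$ & $1$\\
$p_{S,h}\to l_{S,h,r}$ & $K$ & $1$\\
$l_{S,h,r}\to p_{S,h+1}$ & $K-1$ & $1$\\
$l_{S,h,r}\to o$ & $1$ & $1$\\
$o\to p_{S,h}$, for $h\le t$ & $1$ & $K-1$\\
$o\to g$ & $K-1$ & $k'$
\end{tabular}
\end{center}
Elements have demand $K-1$, stages and links have demand $0$, and $b(g)=-(K-1)k'$. The demand $b(o)=(K-1)(k'-t)$ makes the total zero.

\begin{lemma}\label{lem:sc}
If $k$ sets cover all elements, there is an exact arc set. If there is a tolerable arc set, then at most $k'$ sets cover all elements.
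\end{lemma}

\begin{proof}
Given a cover by $k$ sets, select for each element one arc, leading to a set of the cover that contains it. Now process the stages of each set $S$ in order. Suppose that $j\le t$ selected arcs from elements or links enter $p_{S,h}$. Select $j'=j-\lfloor j/K\rfloor$ of the arcs leaving $p_{S,h}$, and $j\bmod K$ of the unit arcs from $o$ to $p_{S,h}$. This stage is then exact, because
\[
Kj'=(K-1)j+(j\bmod K).
\]
At each of the $j'$ links reached, select both outgoing arcs. These links are then exact, and $j'$ arcs from links enter $p_{S,h+1}$.

We have $j'\le j$ always, and $j'<j$ when $j\ge K$. After $t$ stages, each set of the cover therefore sends at most $K-1$ arcs to $g$, and the other sets send none. Add arcs $o\to g$ until exactly $k'$ selected arcs enter $g$. Now every node other than $o$ is exact. So is $o$, because both the excesses and the demands sum to zero.

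Conversely, let $Y$ be tolerable. Each element has $\ex_Y\ge1$, so an arc of $Y$ leaves it. If an arc of $Y$ of value $K-1$ enters a stage, then value at least $1$ leaves the stage, so an arc of value $K$ enters one of its links. Value at least $2$ must leave that link. The arc to $o$ alone is not enough, so the arc to the next stage, or to $g$, lies in $Y$. By induction, every set that receives an arc of $Y$ from an element sends an arc of $Y$ to $g$. These sets form a cover.

No arc leaves $g$, so the arcs of $Y$ entering $g$ have total value at most $(K-1)k'+K-2$. Each has value $K-1$, so there are at most $k'$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Apply the construction to (H3) with $C=K-1$. Let $\inn(p)$ be the total value of all arcs entering $p$, and put $T_p=\inn(p)+b(p)$. These numbers are non-negative. This is immediate except at the reservoir, where
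\[
T_o=|\mathcal S|t^2+(K-1)^2k-(K-1)t\ \ge\ t^2+(K-1)^2-(K-1)t\ \ge\ 0 .
\]

Create an agent for each node, and one more agent, the \emph{bank}. Each arc becomes an item with the arc's value, owned by the bank and wanted by the two endpoints of the arc. Agent $p$ owns $T_p$ private items of value $1$, which only the bank wants.

Allocations that trade every item correspond to arc sets $Y$: an arc's item goes to its tail if the arc is in $Y$, and to its head otherwise. Agent $p$ then gives $T_p$ and receives $\inn(p)+\ex_Y(p)$, so
\[
D_p=b(p)-\ex_Y(p).
\]
The bank breaks even, since $\sum_pT_p=\sum_p\inn(p)$. Thus the allocation is balanced exactly when $Y$ is exact, and it has all losses at most $K-2$ exactly when $Y$ is tolerable. Losses are integers, so Lemma~\ref{lem:sc} completes the proof.
\end{proof}

The same graph shows that the additive guarantees of~\cite{LST,ST,BD} are optimal.

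\begin{corollary}
Fix $K\ge2$. Suppose jobs have sizes in $\{1,K-1,K\}$, and each job can run on at most two specified machines. It is NP-hard to minimize the maximum load to within an additive $K-2$, and NP-hard to maximize the minimum load to within an additive $K-2$.
\end{corollary}

\begin{proof}
Let the nodes be machines and the arcs be jobs. For the minimum load, put $T=\max_pT_p$ and give machine $p$ a further $T-T_p$ unit jobs that can run nowhere else. Sending the arcs of $Y$ to their tails, and the others to their heads, gives $p$ the load $T+\ex_Y(p)-b(p)$.

For the maximum load, let $\out(p)$ be the total value of the arcs leaving $p$. Define $T$ and the unit jobs in the same way from $T_p'=\out(p)-b(p)$. Sending the arcs of $Y$ to their heads, and the others to their tails, gives $p$ the load $T+b(p)-\ex_Y(p)$.

In both cases an exact $Y$ makes every load equal to $T$, and an assignment whose objective is no more than $K-2$ worse than $T$ gives a tolerable $Y$. Apply Lemma~\ref{lem:sc} and (H3).
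\end{proof}

\section{Conclusion}

Agents need not agree on values for a barter exchange to be cleared at optimal expected utility, with balance in expectation and a loss of less than one item each. An inverse-polynomial fraction of that item can always be saved. Saving a constant fraction is NP-hard, even if one asks for nothing more than a single trade. For integer values up to $K$, the best efficiently achievable loss at optimal utility is exactly $K-1$, unless $\mathrm{NP}=\mathrm{RP}$.

One quantitative gap remains. Our unconditional NP-hardness reaches savings of $(\log M)^{-c}$, whereas the algorithm saves $1/(4M^2)$. We match the inverse-polynomial form of this saving only under the Projection Games Conjecture, and we do not determine the exponent. By Lemma~\ref{lem:lc}, any improvement in the soundness of Label Cover narrows the gap.

\begin{thebibliography}{99}

\bibitem{ABS} D.~J. Abraham, A.~Blum, and T.~Sandholm. Clearing algorithms for barter exchange markets: enabling nationwide kidney exchanges. In \emph{EC}, 2007.

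\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45(3), 1998.

\bibitem{BGLR} M.~Bellare, S.~Goldwasser, C.~Lund, and A.~Russell. Efficient probabilistically checkable proofs and applications to approximation. In \emph{STOC}, 1993.

\bibitem{BD} I.~Bez\'akov\'a and V.~Dani. Allocating indivisible goods. \emph{SIGecom Exchanges} 5(3), 2005.

\bibitem{BRVW} M.~Buchem, L.~Rohwedder, T.~Vredeveld, and A.~Wiese. Additive approximation schemes for load balancing problems. arXiv:2007.09333, 2020.

\bibitem{BCKM} E.~Budish, Y.-K. Che, F.~Kojima, and P.~Milgrom. Designing random allocation mechanisms: theory and applications. \emph{American Economic Review} 103(2), 2013.

\bibitem{Chv} V.~Chv\'atal. Edmonds polytopes and a hierarchy of combinatorial problems. \emph{Discrete Mathematics} 4, 1973.

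\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014. arXiv:1305.1979.

\bibitem{ES} Y.~Emek and M.-E. Shpiro. Barter exchange with bounded trading cycles. arXiv:2410.06683, 2024.

\bibitem{GKPS} R.~Gandhi, S.~Khuller, S.~Parthasarathy, and A.~Srinivasan. Dependent rounding and its applications to approximation algorithms. \emph{J. ACM} 53(3), 2006.

\bibitem{HCRD} P.~Haddawy, C.~Cheng, N.~Rujikeadkumjorn, and K.~Dhananaiyapergse. Optimizing ad hoc trade in a commercial barter trade exchange. \emph{Electronic Commerce Research and Applications} 4, 2005.

\bibitem{Knuth} D.~E. Knuth. Two-way rounding. \emph{SIAM J. Discrete Math.} 8(2), 1995.

\bibitem{LST} J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Mathematical Programming} 46, 1990.

\bibitem{LDDS} J.~Luque, S.~Duppala, J.~Dickerson, and A.~Srinivasan. Barter exchange with shared item valuations. arXiv:2406.13983, 2024.

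\bibitem{Mos} D.~Moshkovitz. The projection games conjecture and the NP-hardness of $\ln n$-approximating set-cover. \emph{Theory of Computing} 11, 2015.

\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27(3), 1998.

\bibitem{SV} E.~V. Shchepin and N.~Vakhania. An optimal rounding gives a better approximation for scheduling unrelated machines. \emph{Operations Research Letters} 33, 2005.

\bibitem{ST} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming} 62, 1993.

\end{thebibliography}

\end{document}
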